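\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ra}{\rightarrow}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Direct images from coverings of small genus]{Vector bundles as direct images from coverings of small genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

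\subjclass{14H60, 14H30, 14H40}
\keywords{Direct image, covering, stable bundle, Prym variety}

\begin{abstract}
We prove that, on any curve of genus $g \geq 2$, a general vector bundle of rank $n\geq 2$ is the direct image of a line bundle on a covering curve of genus $\gamma$ if and only if $3(\gamma-1) \geq n(n+2)(g-1)$. We compute the dimension of the locus of direct images for every $\gamma$, also for bundles of rank $r$ on the covering whose degree is divisible by $r$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective curve of genus $g \geq 2$. By a {\it covering of genus $\gamma$} we mean a finite morphism $f: Y \ra X$ from a smooth irreducible curve of genus $\gamma$. If $f$ is of degree $n\geq 2$, the direct image of a line bundle on $Y$ is a vector bundle of rank $n$. Building on the work of Hitchin \cite{h}, Beauville, Narasimhan and Ramanan \cite{bnr} proved that a general bundle of rank $n$ is obtained in this way from a spectral covering, whose genus is $n^2(g-1)+1$. This number is the dimension of the moduli space of bundles, so it cannot be lowered as long as the covering is kept fixed. What is the least possible genus if the covering may depend on the bundle? We know of no answer in the literature for arbitrary $n$. We prove here that it is
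$$
1 + \left\lceil \frac{n(n+2)(g-1)}{3} \right\rceil ,
$$
for every curve $X$ and every degree, and that all larger genera occur. For large $n$ this is about one third of the genus of a spectral covering.
\\

Two related questions have been studied before. The stability of a general direct image was proved by Beauville \cite{b} for \'etale coverings and by Coskun, Larson and Vogt \cite{clv2} for general coverings (see \cite{clv3} for a survey). For the structure sheaf, Deopurkar and Patel \cite{dp} showed that every vector bundle on $X$ is of the form $f_*\cO_Y/\cO_X$ after a twist by a line bundle, the number of branch points being large. Like \cite{clv1} and \cite{clv2}, we start with an \'etale covering and identify pairs of points in its fibres. As in \cite{bnr}, we compute the cokernel of the differential of the direct image map in terms of Higgs fields. The main point is that, for line bundles, each identified pair lowers the dimension of this cokernel by 3 until nothing is left. For this we choose the \'etale covering with full symmetric monodromy, so that all pairs of points lie on one irreducible curve $C$.
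\\

Section 2 introduces the curve $C$, which carries an involution $\iota$ without fixed points. In Section 3 we show that general divisors of the form $\sum (2w_i + \iota w_i)$ impose as many conditions as possible on a paracanonical linear system of $C$ (Proposition \ref{divisors}). Section 4 extends this to matrices of sections. In Section 5 we construct a family of ramified coverings and bound the corank of its Kodaira-Spencer map by means of these linear systems (Proposition \ref{corank}).
\\

The last section contains the main result (Theorem \ref{main}). Let $r \geq 1$ and let $d$ be a multiple of $r$. In the moduli space of stable bundles of rank $rn$ and degree $d$, the direct images under coverings of degree $n$ and genus $\gamma \geq n(g-1)+1$ form a locus of codimension $\max(0,-\rho)$, where
\begin{equation} \label{rho}
\rho := (r^2+2)(\gamma-1) - n(r^2n+2)(g-1).
\end{equation}
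For $r=1$ there is no condition on $d$, and we obtain the least genus stated above (Corollary \ref{least}). For $r \geq 2$ we do not treat the degrees which are not divisible by $r$. We conclude with applications to Prym varieties and to ruled surfaces.

\section{\'Etale coverings with monodromy the symmetric group}

We fix integers $n \geq 2$, $r \geq 1$, $\gamma \geq n(g-1)+1$ and a multiple $d$ of $r$. Put
$$
\delta := \gamma - 1 - n(g-1), \qquad h := n(n-1)(g-1).
$$
A covering of degree $n$ and genus $\gamma$ has a ramification divisor of degree $2\delta$. The number $h$ is even, and \eqref{rho} reads
\begin{equation} \label{rho2}
\rho = (r^2+2)\delta - r^2h.
\end{equation}

The fundamental group of $X$ maps onto a free group of rank 2, hence onto the symmetric group $\cS_n$. So there is an \'etale covering
$$
f_0: Y_0 \ra X
$$
of degree $n$ with monodromy group $\cS_n$. Consider the curve
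$$
C := \{ (y,y') \in Y_0 \times_X Y_0 \;|\; y \neq y' \}
$$
with its projections $p_1,p_2: C \ra Y_0$ and $q: C \ra X$. The map $q$ is \'etale of degree $n(n-1)$, and $C$ is irreducible because $\cS_n$ is 2-transitive. In particular $g_C = h+1$. The involution $\iota(y,y') = (y',y)$ of $C$ has no fixed points.

Let $E$ be a vector bundle on $Y_0$. Over a small disc in $X$, an endomorphism of $f_{0*}E$ is a matrix of $n \times n$ blocks indexed by the sheets of $f_0$. Separating the diagonal blocks from the others gives a decomposition
\begin{equation} \label{decomp}
\cEnd(f_{0*}E) = f_{0*}\cEnd(E) \oplus q_*\cHom(p_2^*E,p_1^*E).
\end{equation}
For a meromorphic section $\varphi$ of $\cEnd(f_{0*}E) \otimes K_X$ we denote by $\diag \varphi$ its first component, a meromorphic section of $\cEnd(E) \otimes K_{Y_0}$. The holomorphic sections with $\diag \varphi = 0$ are the sections of the bundle
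$$
M_E := \cHom(p_2^*E,p_1^*E) \otimes K_C .
$$

\begin{lem} \label{stable}
If $E$ is stable and $H^0(C,\cHom(p_2^*E,p_1^*E)) = 0$, then $f_{0*}E$ is stable.
\end{lem}

\begin{proof}
By the theorem of Narasimhan and Seshadri, in the form given in \cite{d}, a bundle on a compact Riemann surface with a K\"ahler metric is polystable if and only if it has a Hermite-Einstein metric. Give $Y_0$ the pull-back of a metric on $X$. Since $f_0$ is \'etale, a Hermite-Einstein metric on $E$ induces one on $f_{0*}E$. Thus $f_{0*}E$ is polystable. By \eqref{decomp} it is also simple, so it is stable.
\end{proof}

\begin{lem} \label{choiceL}
In every degree there is a line bundle $L$ on $Y_0$ with $p_1^*L \not\simeq p_2^*L$.
\end{lem}

\begin{proof}
If this fails in one degree, then $p_1^* = p_2^*$ on $\Pic^0(Y_0)$. The same equality then holds on $H^1(\cO_{Y_0})$ and, by complex conjugation, on $H^0(K_{Y_0})$. This means that every holomorphic 1-form on $Y_0$ descends to $X$, which is impossible since $g_{Y_0} = n(g-1)+1 > g$.
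\end{proof}

\section{Linear systems on the curve $C$}

Let $\pi: C \ra D := C/\iota$ be the quotient map. It is an \'etale double covering, so $2g_D - 2 = h$. In this section $M$ is a line bundle on $C$ with
$$
\deg M = 2g_C-2 = 2h, \qquad M \not\simeq K_C.
$$
By Riemann-Roch, $h^0(M) = h$ and $h^1(M) = 0$.

\begin{lem} \label{pairs}
For general points $u_1, \dots, u_j \in D$ we have
$$
h^0\big(M(-\pi^*(u_1 + \cdots + u_j))\big) = \max(0,h-2j).
$$
\end{lem}

\begin{proof}
Write $H(u_1,\dots,u_j)$ for this space of sections. It consists of the sections of the rank 2 bundle $\pi_*M$ vanishing at $u_1, \dots, u_j$. As long as it is nonzero, a further general point lowers its dimension by 1 or 2. Suppose the assertion is false. Since $h$ is even, there is a $j \geq 0$ such that, for general points,
$$
\dim H(u_1,\dots,u_j) = h-2j \geq 2, \qquad \dim H(u_1,\dots,u_{j+1}) = h-2j-1.
$$
Then $H(u_1,\dots,u_j)$ generates a subsheaf of rank 1 of $\pi_*M$. Let $A(u_1,\dots,u_j)$ be its saturation.

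A nonzero element of $H(u_1,\dots,u_{j+1})$ is a section of both $A(u_1,\dots,u_j)$ and $A(u_2,\dots,u_{j+1})$, so these two line subbundles coincide. Repeating this $j$ times we get $A(u_1,\dots,u_j) = A(u_{j+1},\dots,u_{2j})$ for general $u_1, \dots, u_{2j}$. Hence $A := A(u_1,\dots,u_j)$ does not depend on the general points chosen. We have $H(u_1,\dots,u_j) = H^0(A(-u_1-\cdots-u_j)) \neq 0$, and therefore
$$
h^0(A) = (h-2j)+j \geq \frac{h}{2} + 1 = g_D.
$$
On the other hand, the inclusion $A \subset \pi_*M$ gives a nonzero map $\pi^*A \ra M$, so that $\deg A \leq h = 2g_D-2$. The only line bundle of degree at most $2g_D-2$ with $g_D$ independent sections is $K_D$. We obtain a nonzero map $K_C = \pi^*K_D \ra M$ of line bundles of the same degree, contradicting $M \not\simeq K_C$.
\end{proof}

\begin{prop} \label{divisors}
Let $a_i \in \{1,2\}$ and $b_i \in \{0,1\}$ for $i = 1, \dots, \delta$. For general points $w_1, \dots, w_\delta \in C$, the divisor $F = \sum_i (a_iw_i + b_i\,\iota w_i)$ satisfies
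$$
h^0(M(-F)) = \max(0,h - \deg F).
$$
\end{prop}

\begin{proof}
Lemma \ref{pairs} gives the formula if each pair $(a_i,b_i)$ is $(0,0)$ or $(1,1)$. From there we reach the given coefficients by changing one pair at a time in one of the following ways:
$$
(0,0) \mapsto (1,0), \qquad (1,0) \mapsto (2,0), \qquad (1,1) \mapsto (2,1).
$$
It suffices to show that each change lowers the general value of $h^0$ by one, unless this value is already zero. For the first change this is clear.

Consider the third change, at the index $i$. Fix general points $w_k$ for $k \neq i$ and let $H \subset H^0(M)$ be the subspace defined by the conditions belonging to these indices. For an effective divisor $F'$ let $H(-F')$ be the subspace of sections vanishing on $F'$. Suppose that for general $w \in C$
$$
H_w := H(-w-\iota w) = H(-2w-\iota w) \neq 0.
$$
Since $C$ is irreducible, $\iota w$ is a general point as well. Hence also $H_w = H(-w-2\iota w)$, and so $H_w = H(-2w-2\iota w)$. Over a suitable small disc in $C$ the spaces $H_w$ form a holomorphic subbundle of the trivial bundle with fibre $H$. Let $w \mapsto s_w$ be a section of this subbundle. Differentiate the identities $s_w(w) = 0$ and $s_w(\iota w) = 0$ with respect to $w$, in local trivializations of $M$. Since $s_w$ vanishes doubly at $w$ and at $\iota w$, we get $\partial s_w/\partial w \in H_w$. So the subspace $H_w$ is constant. Its elements vanish on the whole disc, which contradicts $H_w \neq 0$.

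For the second change, apply the same differentiation to an equality $H(-w) = H(-2w) \neq 0$.
\end{proof}

\section{Matrices of sections}

Let $E$ be a vector bundle of rank $r$ on $Y_0$. For $i = 1, \dots, \delta$ let $w_i = (y_i,y_i')$ be points of $C$ with distinct images in $X$ and let $S_i: E_{y_i} \ra E_{y_i'}$ be isomorphisms. We denote by $\Sigma(E,w,S)$ the space of all $\psi \in H^0(C,M_E)$ such that
\begin{equation} \label{sigma}
\psi(w_i) = 0, \qquad \tr\big(S_i\,\psi'(w_i)\big) = 0, \qquad \tr\big(S_i^{-1}\psi(\iota w_i)\big) = 0
\end{equation}
for all $i$. Here $\psi'(w_i)$ is the derivative with respect to a local coordinate, which is well defined because $\psi(w_i) = 0$. For $r = 1$ these conditions say that $\psi$ vanishes on $\sum (2w_i + \iota w_i)$. In order to reduce the general case to Proposition \ref{divisors} we need a special basis of the space $M_r(\CC)$ of matrices.

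\begin{lem} \label{basis}
There are a basis $\cB$ of $M_r(\CC)$ consisting of invertible matrices and an involution $B \mapsto B^*$ of the set $\cB$ such that

\emph{(a)} $B^*$ is a scalar multiple of $B^{-1}$;

\emph{(b)} the number $s$ of fixed elements is $1$ if $r$ is odd and $2$ if $r$ is even.
\end{lem}

\begin{proof}
Let $P$ be the matrix of the cyclic shift of the coordinates and $Q$ the diagonal matrix with entries $1, \zeta, \dots, \zeta^{r-1}$, where $\zeta$ is a primitive $r$-th root of unity. The matrices $P^aQ^b$ with $a,b \in \ZZ/r$ form a basis, and the inverse of $P^aQ^b$ is a multiple of $P^{-a}Q^{-b}$. This settles the case of odd $r$. For even $r$ there are four fixed elements, among them $1$ and $P^{r/2}$. Replace these two by $1 + 2P^{r/2}$ and $1 - 2P^{r/2}$, which span the same plane and whose product is $-3$.
\end{proof}

\begin{prop} \label{split}
Let $L$ be a line bundle on $Y_0$ with $p_1^*L \not\simeq p_2^*L$ and let $E = L^{\oplus r}$. For general points $w_i$ and suitable $S_i$ we have
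$$
\dim \Sigma(E,w,S) \leq \max(0,-\rho).
$$
\end{prop}

\begin{proof}
We have $M_E = M \otimes M_r(\CC)$, where $M = M_L$ satisfies the assumptions of Section 3. After choosing bases of the fibres of $L$ at the points $y_i$ and $y_i'$, the $S_i$ are matrices, and we take them in $\cB$. A section $\psi$ of $M_E$ is the same as a collection of sections $\psi_B = \tr(B\psi)$ of $M$, one for each $B \in \cB$. The conditions \eqref{sigma} say that $\psi_B$ vanishes on
$$
F_B := \sum_{i=1}^{\delta} w_i + \sum_{S_i = B} w_i + \sum_{S_i^* = B} \iota w_i .
$$
Hence Proposition \ref{divisors} gives
$$
\dim \Sigma(E,w,S) = \sum_{B \in \cB} \max(0,h - \deg F_B).
$$
Moreover $\sum_B (h - \deg F_B) = -\rho$ by \eqref{rho2}. So it is enough to choose the $S_i$ in such a way that either $\deg F_B \leq h$ for all $B$, or $\deg F_B \geq h$ for all $B$.

Put $m := h - \delta$. If $m \leq 0$, any choice will do. Assume $m > 0$. Suppose that exactly $k$ of the matrices $S_i$ lie in the orbit $\{B,B^*\}$. Then $\deg F_B = \delta + k$ if $B \neq B^*$, and $\deg F_B = \delta + 2k$ if $B = B^*$. There are $(r^2-s)/2$ orbits of the first kind and $s$ of the second. Thus the first alternative can be achieved if $\delta \leq \delta_-$ and the second if $\delta \geq \delta_+$, where
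$$
\delta_- := \frac{r^2-s}{2}\,m + s\left\lfloor \frac{m}{2} \right\rfloor, \qquad
\delta_+ := \frac{r^2-s}{2}\,m + s\left\lceil \frac{m}{2} \right\rceil .
$$
There is an integer strictly between $\delta_-$ and $\delta_+$ only if $m$ is odd and $r$ is even, and then it is the even number $r^2m/2$. But in this case $\delta = h-m$ is odd. So one of the two alternatives is always available.
\end{proof}

\begin{cor} \label{data}
There are a bundle $E_0$ of rank $r$ and degree $d$ on $Y_0$, points $w_i$ and isomorphisms $S_i$ such that $f_{0*}E_0$ is stable of degree $d$ and
$$
\dim \Sigma(E_0,w,S) \leq \max(0,-\rho).
$$
\end{cor}

\begin{proof}
Choose $L$ of degree $d/r$ as in Lemma \ref{choiceL} and apply Proposition \ref{split} to $E = L^{\oplus r}$. We have $H^0(\cHom(p_2^*E,p_1^*E)) = 0$ and $H^1(M_E) = 0$. Both vanishings persist in a small deformation of $E$, so the spaces $H^0(M_E)$ form a vector bundle over the base. If we extend the $S_i$ over the base, the dimension of $\Sigma(E,w,S)$ is upper semicontinuous. On a curve of genus at least 2 every vector bundle has arbitrarily small stable deformations (see \cite[Section 2]{nr}). Let $E_0$ be such a deformation of $E$. Then $f_{0*}E_0$ is stable by Lemma \ref{stable}, and it has degree $d$ since $f_0$ is \'etale.
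\end{proof}

\section{A family of ramified coverings}

\subsection{The set up}
Fix $E_0$, $w_i = (y_i,y_i')$ and $S_i$ as in Corollary \ref{data} and define
$$
x_i := q(w_i), \qquad E := E_0(y_1' + \cdots + y_\delta'), \qquad W := f_{0*}E.
$$
Choose further points $v_1, \dots, v_N \in Y_0$, with images in $X$ distinct from each other and from the $x_i$, such that no nonzero section of
\begin{equation} \label{diagbundle}
\cEnd(E) \otimes K_{Y_0}\big(f_0^*(x_1 + \cdots + x_\delta)\big)
\end{equation}
vanishes at all of them. Around the points $x_i$ and $f_0(v_l)$ take coordinate discs $\{|z|<1\}$ with disjoint closures.

Over the disc around $x_i$ we number the sheets of $f_0$ so that $y_i$ lies on the first and $y_i'$ on the second. We choose frames of $E_0$ on all sheets such that $S_i$ is the identity matrix. Multiplying the frame on the second sheet by $z^{-1}$ we get frames of $E$. A section of $W$ over the disc is now an $n$-tuple $(s_1, \dots, s_n)$ of functions with values in $\CC^r$. For $t \in \CC$ let
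$$
V_t \subset W
$$
be the subsheaf defined by the condition $s_2(0) = t\,s_1(0)$ at each $x_i$. The $V_t$ form a family of vector bundles on $X$ with $V_0 = f_{0*}E_0$. Hence $V_t$ is stable of degree $d$ for small $|t|$.

\subsection{The deformation of $V_t$}
Fix a small $t \neq 0$. We deform $V_t$ by means of small parameters
$$
\lambda = (a_1, \epsilon_1, \dots, a_\delta, \epsilon_\delta, B_1, \dots, B_N) \in \CC^{2\delta} \times M_r(\CC)^N .
$$
Outside the smaller discs $\{|z| \leq \frac12\}$ we keep the covering $f_0$ and the bundle $E$.

Over the disc around $x_i$ we replace the first two sheets by the curve
$$
u^2 = (z-a_i)^2 - \epsilon_i .
$$
On the annulus $\frac12 < |z| < 1$ the right hand side has a square root $R_i(z)$, holomorphic in $(z,a_i,\epsilon_i)$ and equal to $z$ for $a_i = \epsilon_i = 0$. We glue the end $u = R_i$ to the first sheet and the end $u = -R_i$ to the second. On the new piece we take the trivial bundle of rank $r$, glued to $E$ by the identity at the first end and by multiplication by $t$ at the second.

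Over the disc around $f_0(v_l)$ we keep the covering. We trivialize $E$ on the sheet through $v_l$ and reglue it along the annulus by the matrix $1 + B_l/z$.

We obtain a map $f_\lambda: Y_\lambda \ra X$ of degree $n$ and a bundle $E_\lambda$ of rank $r$ on $Y_\lambda$. Put $V_{t,\lambda} := f_{\lambda*}E_\lambda$. A section of $E_\lambda$ on the new piece over $x_i$ has the form $\sigma_1(z) + u\,\sigma_2(z)$. So on the annulus a frame of $V_{t,\lambda}$ is expressed in the frame of $W$ by the block matrix
\begin{equation} \label{transition}
G_i = \left( \begin{array}{cc} 1 & R_i \\ t & -tR_i \end{array} \right) \oplus 1 .
\end{equation}
In particular the $V_{t,\lambda}$ form a holomorphic family of vector bundles on $X$, and $V_{t,0} = V_t$.

\begin{lem} \label{smooth}
If all $\epsilon_i$ are nonzero, then $f_\lambda$ is a simply branched covering of genus $\gamma$ with monodromy group $\cS_n$.
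\end{lem}

\begin{proof}
The compact curve $Y_\lambda$ is smooth and $f_\lambda$ is simply branched over the $2\delta$ points $z = a_i \pm \sqrt{\epsilon_i}$. The fundamental group of the complement of the discs maps onto that of $X$. So the monodromy group of $f_\lambda$ contains that of $f_0$, and in particular $Y_\lambda$ is connected. The genus is given by the Hurwitz formula.
\end{proof}

\subsection{The Kodaira-Spencer map}
Let
$$
A_t \subset H^0(X,\cEnd(V_t) \otimes K_X) = H^1(X,\cEnd(V_t))^*
$$
be the annihilator of the image of the Kodaira-Spencer map of the family $V_{t,\lambda}$ at $\lambda = 0$. Since $zW \subset V_t \subset W$ near $x_i$, any $\varphi \in A_t$ is a section of $\cEnd(W) \otimes K_X(x_1 + \cdots + x_\delta)$. Near $x_i$ we write $\varphi = (\varphi_{jk})\,dz$, where the block $\varphi_{jk}$ maps the $k$-th sheet to the $j$-th.

\begin{lem} \label{equations}
Let $t \neq 0$. Any $\varphi \in A_t$ satisfies $\diag \varphi = 0$ and, at each point $x_i$, the following conditions:

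\emph{(1)} for $k \geq 3$ all $\varphi_{jk}$ are holomorphic and $\varphi_{2k}(0) = t\,\varphi_{1k}(0)$;

\emph{(2)} for $j \geq 3$ the block $\varphi_{j1} + t\,\varphi_{j2}$ is holomorphic;

\emph{(3)} $\varphi_{12}$ and $\varphi_{21}$ are holomorphic and $\varphi_{21}(0) = t^2\varphi_{12}(0)$;

\emph{(4)} $\tr \varphi_{12}(0) = 0$ and $\tr\big(\varphi_{21}'(0) + t^2\varphi_{12}'(0)\big) = 0$.
\end{lem}

\begin{proof}
For a family given by gluing matrices $G$ on annuli, the Kodaira-Spencer class of a tangent vector $\partial$ is represented, up to sign, by the \v{C}ech cocycle $(\partial G)G^{-1}$. Up to a nonzero constant, its Serre pairing with $\varphi$ is the sum over the annuli of the integrals $\oint \tr\big(\varphi\,(\partial G)G^{-1}\big)$.

Varying $B_l$ we find $\tr\big(B \cdot (\diag\varphi)(v_l)\big) = 0$ for all $B \in M_r(\CC)$. So $\diag\varphi$ is a section of \eqref{diagbundle} vanishing at all $v_l$, hence $\diag \varphi = 0$.

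Next we use that $\varphi$ maps $V_t$ into $V_t \otimes K_X$. Near $x_i$ the sheaf $V_t$ is generated by the sections supported on a sheet $k \geq 3$ together with the sections
$$
(0,ze,0,\dots,0) \quad \mbox{and} \quad (e,te,0,\dots,0), \qquad e \in \CC^r .
$$
Applying $\varphi$ to the sections supported on a sheet $k\geq 3$ gives (1). The first two components of $\varphi(0,ze,0,\dots,0)$ are $z\varphi_{12}e$ and $0$. Since $t \neq 0$, it follows that $z\varphi_{12}$ vanishes at $0$, so $\varphi_{12}$ is holomorphic. The components of $\varphi(e,te,0,\dots,0)$ are $t\varphi_{12}e$, $\varphi_{21}e$ and $(\varphi_{j1} + t\varphi_{j2})e$ for $j \geq 3$. This gives (2) and the rest of (3).

Finally, for $\partial = \partial/\partial a_i$ or $\partial/\partial \epsilon_i$, formula \eqref{transition} yields
$$
(\partial G_i)G_i^{-1} = \frac{\partial R_i}{2R_i} \left( \begin{array}{cc} 1 & -t^{-1} \\ -t & 1 \end{array} \right) \oplus 0 .
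$$
At $\lambda = 0$ the quotient $\partial R_i/R_i$ equals $-1/z$ and $-1/(2z^2)$ respectively. Therefore the holomorphic function $\tr(\varphi_{21} + t^2\varphi_{12})$ vanishes to order 2 at $0$. By (3) its value at $0$ is $2t^2\tr\varphi_{12}(0)$. This proves (4).
\end{proof}

\begin{prop} \label{corank}
For all sufficiently small $t \neq 0$ we have $\dim A_t \leq \max(0,-\rho)$.
\end{prop}

\begin{proof}
Let $H$ be the space of sections $\varphi$ of $\cEnd(W) \otimes K_X(x_1 + \cdots + x_\delta)$ with $\diag \varphi = 0$. It does not depend on $t$. The conditions (1)--(4) of Lemma \ref{equations} form a system of linear equations on $H$ whose coefficients are polynomials in $t$. Let $H_t$ be its space of solutions, which is defined also for $t = 0$. For small $t \neq 0$ the lemma and semicontinuity give
$$
\dim A_t \leq \dim H_t \leq \dim H_0 .
$$

Let $\varphi \in H_0$ and let $(\psi_{jk})\,dz$ be its matrix near $x_i$ with respect to the frames of $E_0$. Then
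$$
\psi_{2k} = z^{-1}\varphi_{2k} \quad (k \neq 2), \qquad \psi_{j2} = z\,\varphi_{j2} \quad (j \neq 2),
$$
and the other blocks are unchanged. For $t = 0$ the conditions (1)--(3) imply that all $\psi_{jk}$ are holomorphic and that $\psi_{12}(0) = 0$. Condition (4) becomes
$$
\tr \psi_{12}'(0) = 0, \qquad \tr \psi_{21}(0) = 0.
$$
Hence $\varphi$ is a holomorphic section of $\cEnd(f_{0*}E_0) \otimes K_X$ with zero diagonal, that is, a section $\psi$ of $M_{E_0}$. The block $\psi_{12}$ is the germ of $\psi$ at $w_i$ and $\psi_{21}$ is its germ at $\iota w_i$. Since $S_i$ is the identity matrix, $\psi$ satisfies \eqref{sigma}. So $H_0 \subset \Sigma(E_0,w,S)$, and Corollary \ref{data} gives the bound.
\end{proof}

\section{The direct image map}

Let $\cU = \cU_X(rn,d)$ be the moduli space of stable bundles of rank $rn$ and degree $d$ on $X$. It is smooth and irreducible of dimension $r^2n^2(g-1)+1$. Let $\cZ_\gamma \subset \cU$ be the set of bundles isomorphic to $f_*E$ for some covering $f: Y \ra X$ of degree $n$ and genus $\gamma$ and some vector bundle $E$ on $Y$.

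\begin{thm} \label{main}
Let $X$ be any curve of genus $g \geq 2$. Let $n \geq 2$, $r \geq 1$, $\gamma \geq n(g-1)+1$, and let $d$ be divisible by $r$. Then $\cZ_\gamma$ is constructible and, with $\rho$ as in \eqref{rho},
$$
\dim \cZ_\gamma = \dim \cU + \min(0,\rho).
$$
In particular, $\cZ_\gamma$ is dense in $\cU$ if and only if $\rho \geq 0$. The same holds if we only admit simply branched coverings with monodromy group $\cS_n$.
\end{thm}

\begin{proof}
A covering of degree $n$ and genus $\gamma$ has at most $2\delta$ branch points. By the theory of Hurwitz spaces, these coverings form finitely many algebraic families of dimension at most $2\delta$, on each of which the ramification type and the monodromy group are constant. The functor $f_*$ is exact, preserves the Euler characteristic and multiplies the rank by $n$. So $E$ is stable whenever $f_*E$ is, and $\deg f_*E = d$ means $\deg E = d + r\delta$. Consider the relative moduli spaces of such stable bundles over these families. They are of dimension at most
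\begin{equation} \label{count}
2\delta + r^2(\gamma-1)+1 = \dim \cU + \rho .
\end{equation}
The direct image defines a morphism to $\cU$ on the open subsets where $f_*E$ is stable, and $\cZ_\gamma$ is the union of the images. This proves constructibility and the inequality $\leq$.

For the opposite inequality, take $t \neq 0$ so small that $V_t$ is stable and Proposition \ref{corank} applies. Then $\lambda \mapsto V_{t,\lambda}$ is a holomorphic map from a neighbourhood of $0$ to $\cU$. Its differential at $0$ is the Kodaira-Spencer map, which has rank
$$
\dim \cU - \dim A_t \geq \dim \cU + \min(0,\rho).
$$
The same bound holds at all nearby points, in particular at points where all $\epsilon_i$ are nonzero. By Lemma \ref{smooth}, a neighbourhood of such a point is mapped to direct images under simply branched coverings of genus $\gamma$ with monodromy group $\cS_n$. So the set of these direct images contains a complex submanifold of dimension $\dim \cU + \min(0,\rho)$.
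\end{proof}

\begin{cor} \label{least}
A general stable bundle $V$ of rank $n \geq 2$ and arbitrary degree on $X$ is the direct image of a line bundle under a covering of genus $\gamma$ if and only if
$$
\rho = 3(\gamma-1) - n(n+2)(g-1) \geq 0 .
$$
In this case the pairs $(f,L)$ with $f_*L \simeq V$ form a family of dimension $\rho$.
\end{cor}

\begin{proof}
Both conditions imply $\gamma \geq n(g-1)+1$, so the equivalence is the case $r=1$ of Theorem \ref{main}. By \eqref{count}, the fibre over a general $V$ of each of the finitely many families of pairs has dimension at most $\rho$. The families with simply branched coverings have dimension exactly $\dim\cU + \rho$, and one of them dominates $\cU$.
\end{proof}

Fix a line bundle $\xi$ of degree $d$ on $X$ and let $\cU_X(n,\xi)$ be the moduli space of stable bundles of rank $n$ and determinant $\xi$. Since $\det f_*L = \Nm_f L \otimes \det f_*\cO_Y$, the line bundles $L$ with $\det f_*L \simeq \xi$ form a finite union of translates of the Prym variety of $f$. For a spectral covering this Prym variety has dimension $(n^2-1)(g-1)$.

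\begin{cor}
The direct images of the translates of Prym varieties of dimension $p$, for varying coverings of degree $n$, are dense in $\cU_X(n,\xi)$ if and only if
$$
3p \geq (n-1)(n+3)(g-1).
$$
\end{cor}

\begin{proof}
By the projection formula, $\cZ_\gamma$ is invariant under tensoring with $\Pic^0(X)$. The map $\cU_X(n,\xi) \times \Pic^0(X) \ra \cU_X(n,d)$ is surjective with irreducible source, and the preimage of $\cZ_\gamma$ is $(\cZ_\gamma \cap \cU_X(n,\xi)) \times \Pic^0(X)$. So $\cZ_\gamma$ is dense if and only if its intersection with $\cU_X(n,\xi)$ is dense there. Now apply Corollary \ref{least} with $\gamma = p+g$.
\end{proof}

\begin{cor}
Let $V$ be a general stable bundle of rank 2 on $X$. The ruled surface $\PP(V)$ contains a smooth irreducible bisection of genus $\gamma$ if and only if $3(\gamma-1) \geq 8(g-1)$.
\end{cor}

\begin{proof}
Let $Y \subset \PP(V)$ be such a bisection, with projection $f: Y \ra X$. The line bundle $\cO(1)(-Y)$ has degree $-1$ on the fibres, so its direct images vanish and $V \simeq f_*(\cO(1)|_Y)$. Conversely, if $V = f_*L$, the surjection $f^*V \ra L$ embeds $Y$ in $\PP(V)$ as a bisection. So the assertion is the case $n=2$ of Corollary \ref{least}.
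\end{proof}

\begin{rem}
For $g=2$ and $n=3$ the spectral coverings have genus 10. According to Corollary \ref{least}, a general bundle of rank 3 is already a direct image under a triple covering of genus 6, in finitely many ways, and under none of smaller genus.
\end{rem}

\begin{rem}
The divisibility of $d$ by $r$ was used only in Corollary \ref{data}, in order to start from a bundle $L^{\oplus r}$. The upper bound in Theorem \ref{main} holds for every $d$. We do not know whether it is always attained when $r$ does not divide $d$.
\end{rem}

\begin{thebibliography}{999999}

\bibitem[B]{b}
A. Beauville:
\textit{On the stability of the direct image of a generic vector bundle}.
Preprint (2000).

\bibitem[BNR]{bnr}
A. Beauville, M. S. Narasimhan, S. Ramanan:
\textit{Spectral curves and the generalised theta divisor}.
J. Reine Angew. Math. 398 (1989), 169--179.

\bibitem[CLV1]{clv1}
I. Coskun, E. Larson, I. Vogt:
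\textit{Stability of Tschirnhausen bundles}.
arXiv:2207.07257.

\bibitem[CLV2]{clv2}
I. Coskun, E. Larson, I. Vogt:
\textit{Generic Beauville's conjecture}.
arXiv:2307.04730.

\bibitem[CLV3]{clv3}
I. Coskun, E. Larson, I. Vogt:
\textit{Stability of natural bundles on curves}.
arXiv:2602.03944.

\bibitem[D]{d}
S. K. Donaldson:
\textit{A new proof of a theorem of Narasimhan and Seshadri}.
J. Differential Geom. 18 (1983), 269--277.

\bibitem[DP]{dp}
A. Deopurkar, A. Patel:
\textit{Vector bundles and finite covers}.
Forum Math. Sigma 10 (2022), e40.

\bibitem[H]{h}
N. Hitchin:
\textit{Stable bundles and integrable systems}.
Duke Math. J. 54 (1987), 91--114.

\bibitem[NR]{nr}
M. S. Narasimhan, S. Ramanan:
\textit{Deformations of the moduli space of vector bundles over an algebraic curve}.
Ann. of Math. 101 (1975), 391--417.

\end{thebibliography}
\end{document}
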